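# Truthful Self-Funded Marketplaces: Optimal Benchmarks and Tight Approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a self-funded marketplace, a principal buys effort from agents with private costs and must pay them out of the revenue that this effort generates. Deng, Gkatzelis, Tan, Velegkas, and Zuo introduced this problem and proved strong impossibility results for truthful mechanisms. Their positive results need the agents to know each other's costs and to play a subgame perfect equilibrium.

We determine what can be achieved without these assumptions, for all continuous monotone subadditive valuations. We define a *uniform-fee* benchmark and show that, up to a constant, it dominates every monotone and anonymous benchmark that a truthful mechanism can approximate within a constant. We then give a deterministic, prior-free, dominant-strategy mechanism that is budget-balanced ex post and obtains a constant fraction of this benchmark with one agent removed. The same mechanism is an $O(\log n)$ approximation to the maximin share (MMS), which matches the known lower bound. For the first best with one agent removed, a benchmark larger than the MMS, we show that the optimal ratio is $(1+o(1))\ln n$, and that no Bayes–Nash equilibrium of any mechanism does better. Finally, the optimal ratio for the MMS remains $\Theta(\log n)$ when effort is indivisible.

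## 1 Introduction

Suppose that a platform can ask each of $n$ agents for an effort $x_i\in[0,1]$. This effort brings in revenue $r_ix_i$ and costs the agent $c_ix_i$, where only the agent knows $c_i$. The platform wants to maximize a value $v(\mathbf x)$, but it has no money of its own. To hire an agent whose cost exceeds her revenue, it must keep part of the revenue of agents who are in the opposite position. Every agent would like to appear to be of the first kind.

Deng et al. [DGT+26] introduced this *autarkic mechanism design* problem as a generalization of budget-feasible procurement [Sin10]. They asked which benchmarks suit it and how well those can be approximated. For truthful mechanisms their answers are negative. The first best admits no bounded approximation. The maximin share (MMS), which is the largest value that two disjoint sub-markets can both attain, admits no $o(\log n)$ approximation.

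They therefore turn to sequential auctions, and obtain a constant fraction of the MMS in every subgame perfect equilibrium. That guarantee assumes that all costs are common knowledge among the agents, which is a lot to assume of the contributors to a large platform. For agents who know only their own costs, their work gives no positive guarantee.

> *How much value can a self-funded marketplace guarantee when each cost is known only to the agent who bears it?*

### 1.1 Our Results

For a benchmark $\beta$, let $\beta^-$ be the smallest value that $\beta$ takes after one agent is deleted from the instance. The first best $\mathrm{OPT}$ satisfies $\mathrm{OPT}^-\ge\mathrm{MMS}$. All our mechanisms are individually rational and budget-balanced in every realization. Except in Corollary 5.5, they use no prior and no estimate of the optimum.

**The Largest Approximable Benchmark (Sections 3 and 5).** The *uniform-fee* benchmark $\mathrm{UF}$ is the value available to a principal who knows the costs and may subsidize as she likes, but who must raise her money by charging one common fee. We show that it is the right benchmark, up to a constant factor and one agent.

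**Informal Theorem.** *A deterministic truthful mechanism obtains $\Omega(\mathrm{UF}^-)$ on every instance. Conversely, consider any benchmark that is monotone in the agents' profit margins and indifferent to which profitable agent has which margin. If a truthful mechanism approximates it within a constant, then it is $O(\mathrm{UF})$ on every instance.*

So a single mechanism obtains $\Omega(\beta^-)$ for every such benchmark $\beta$. The deletion cannot be dropped, because $\mathrm{UF}=\mathrm{OPT}$ on the two-agent instances for which [DGT+26] rule out any bounded truthful approximation.

**The Optimal Ratio (Sections 3 and 6).** The same mechanism is an $O(\log n)$ approximation to $\mathrm{OPT}^-$, and hence to the MMS. The lower bound of [DGT+26] is therefore tight. For $\mathrm{OPT}^-$ we also find the leading constant.

**Informal Theorem.** *A universally truthful mechanism approximates $\mathrm{OPT}^-$ within $(1+o(1))\ln n$. No mechanism does better than $\ln(n-2)$, even in Bayes–Nash equilibrium with a known prior and a linear valuation.*

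In the lower bound, the costs of the agents who need a subsidy are public. To first order, then, the entire worst-case loss comes from raising the money. Spending it truthfully on an arbitrary subadditive objective adds nothing.

**Indivisible Effort (Section 7).** When $x_i\in\{0,1\}$, a $1/\log n$ fraction of the surplus may buy nothing at all. The equilibrium guarantee for the MMS in [DGT+26] does not cover this case. We correlate the fees so that they raise most of the surplus with probability $\Omega(1/\log n)$.

**Informal Theorem.** *With indivisible effort, a universally truthful mechanism approximates the MMS within $O(\log n)$, in polynomial time with demand queries. This ratio is optimal, and deterministic mechanisms have no bounded ratio.*

### 1.2 Related Work

**Self-Funded Markets.** The model, the MMS benchmark, and the terms *funder* and *creator* come from [DGT+26], whose auctions build on the best-and-final-offer protocol of [GML25]. Their $\Omega(\log n)$ bound rests on the gap between the surplus that exists and the surplus that can be extracted. Our lower bounds use the same gap.

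**Budget-Feasible Mechanism Design.** For a fixed budget and indivisible sellers, subadditive valuations were studied in [DPS11, BCGL12]. Anagnostides et al. [ABL+26] recently gave a polynomial-time constant approximation, which we use in Section 7. From them we also take the idea of replacing a subadditive function by a self-bounding one within a factor of two.

Sellers who offer several levels of service are treated in [CC14, KS22, AKM+23]. Closest to Section 4 is the work of Neogi, Pashkovich, and Swamy [NPS25]. They introduced a benchmark that discounts one seller and approximated it by random sampling and demand queries. Their costs are more general than ours, their budget is fixed, and their loss for subadditive valuations is logarithmic.

**Digital Goods Auctions.** Charging fees to funders amounts to selling a digital good, and our tools for it are known ones. They are the single-price benchmark and equal-revenue lower bounds [GHK+06, CGL14], profit extraction by equal cost shares [MS01, GHK+06], consensus rounding [GH03], and prices spread over a logarithmic scale [MV08, GV11]. Aggarwal et al. [AFG+05] used hat puzzles to spread successful price guesses evenly and so derandomize auctions. We use the folklore modular-sum strategy to make all guesses succeed together.

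## 2 Preliminaries

An instance $\mathcal I=(v,\mathbf r,\mathbf c)$ has agents $N=\{1,\dots,n\}$ with $n\ge2$, public revenues $r_i\ge0$, and private costs $c_i\ge0$. The public valuation $v:[0,1]^n\to\mathbb R_{\ge0}$ is non-decreasing and subadditive, meaning that $v(\mathbf x+\mathbf y)\le v(\mathbf x)+v(\mathbf y)$ whenever $\mathbf x+\mathbf y\le\mathbf 1$. We assume that $v(\mathbf 0)=0$, and that $v$ is continuous so that the optima below are attained. For a vector $\mathbf x$, let $\mathbf x|_T$ be $\mathbf x$ with the coordinates outside $T$ set to zero, and let $\mathbf x^{-i}=\mathbf x|_{N\setminus\{i\}}$.

**Mechanisms.** A mechanism maps reported costs to efforts $\mathbf x$ and payments $\mathbf p$, and agent $i$ has utility $p_i-c_ix_i$. It is *individually rational* (IR) if truthful agents have non-negative utility. It is *budget-balanced* (BB) if $\sum_ip_i\le\sum_ir_ix_i$. A deterministic mechanism is *truthful* if reporting $c_i$ is a dominant strategy. A *universally truthful* mechanism is a distribution over deterministic truthful ones.

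We use the standard payment formula [Mye81, AT01]. If each $x_i$ is non-increasing and integrable in $c_i$, then the mechanism is truthful and IR under the payments
$$p_i=c_ix_i(\mathbf c)+\int_{c_i}^\infty x_i(z,\mathbf c_{-i})\,dz.\tag{1}$$

**Slacks and Deficits.** Agent $i$ has *slack* $s_i=\max\{r_i-c_i,0\}$ and *deficit* $d_i=\max\{c_i-r_i,0\}$. The agents in $C=\{i:d_i=0\}$ are *funders*, and the others are *creators*. With $s_{(k)}$ denoting the $k$-th largest slack, let
$$S(\mathbf s)=\sum_is_i,\qquad F(\mathbf s)=\max_k k\,s_{(k)},\qquad S^-(\mathbf s)=\min_iS(\mathbf s^{-i}),\qquad F^-(\mathbf s)=\min_iF(\mathbf s^{-i}).$$
Thus $F$ is the most that one common fee can raise. All four functions are non-decreasing, and both minima are attained by an agent of largest slack. We omit the argument when it is $\mathbf s$.

The value that a total subsidy $K$ can buy is
$$V(K)=\max\{v(\mathbf x):\mathbf d\cdot\mathbf x\le K\}.$$
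Let $V_i(K)$ be the same maximum subject to $x_i=0$, and let $V^-(K)=\min_iV_i(K)$. For $\theta\in(0,1]$ and $t>0$, subadditivity gives
$$v(\theta\mathbf x)\ge\frac{v(\mathbf x)}{\lceil1/\theta\rceil}\ge\frac{\theta\,v(\mathbf x)}{1+\theta},\qquad V(tK)\le\lceil t\rceil V(K).\tag{2}$$
The second inequality also holds for $V_i$ and $V^-$.

**Benchmarks.** The first best maximizes $v(\mathbf x)$ subject to $\mathbf c\cdot\mathbf x\le\mathbf r\cdot\mathbf x$. It may as well hire every funder fully, so $\mathrm{OPT}=V(S)$. The *uniform-fee benchmark* is $\mathrm{UF}=V(F)$. The MMS is the maximum, over bipartitions of $N$, of the smaller of the two parts' first-best values.

For a benchmark $\beta$, let $\beta^-(\mathcal I)=\min_i\beta(\mathcal I\text{ without agent }i)$. From the definitions,
$$\mathrm{OPT}^-\le\min\{V(S^-),V^-(S)\},\qquad \mathrm{UF}^-\le\min\{V(F^-),V^-(F)\}.\tag{3}$$
One part of any bipartition omits any given agent. Also $S\le H_nF$, where $H_n$ is the harmonic number. Together with (2), this gives
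$$\mathrm{MMS}\le\mathrm{OPT}^-\le\lceil H_n\rceil\,\mathrm{UF}^-.\tag{4}$$

## 3 Limits on Approximable Benchmarks

We begin with the lower bounds, which tell us what to aim for. They all follow from one limit on the subsidies that a mechanism can pay.

**Lemma 3.1.** *Fix the set of creators and their costs. Let the funders' slacks be independent and bounded, with $t\Pr[s_i\ge t]\le\rho_i$ for all $t$. Consider any Bayes–Nash equilibrium of any mechanism in which every type has non-negative expected utility and BB holds in expectation. Then $\mathbb E[\mathbf d\cdot\mathbf x]\le\sum_{i\in C}\rho_i$.*

*Proof.* The creators' participation and BB give
$$\mathbb E[\mathbf d\cdot\mathbf x]\le\sum_{i\notin C}\mathbb E[p_i-r_ix_i]\le\sum_{i\in C}\mathbb E[r_ix_i-p_i].$$
A funder's utility is $s_ix_i-(r_ix_i-p_i)$, which is that of a buyer with value $s_i$ who pays $r_ix_i-p_i$. By independence, the other agents' strategies present her with a fixed menu of expected quantities and payments. No such menu earns more than the best posted price [Mye81], and that price earns at most $\rho_i$. ∎

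### 3.1 The Uniform-Fee Benchmark Is an Upper Bound

**Definition 3.2.** A benchmark $\beta$ is *regular* if $\beta(\mathcal I')\ge\beta(\mathcal I)$ whenever $\mathcal I'$ and $\mathcal I$ have the same valuation and the same deficits, and $s'_{(k)}\ge s_{(k)}$ for all $k$.

Regularity says that more surplus does no harm and that it does not matter which funder supplies it. Both $\mathrm{OPT}$ and $\mathrm{UF}$ are regular.

**Theorem 3.3.** *Let $\beta$ be regular. Suppose that a mechanism that is truthful, IR, and BB in expectation obtains expected value at least $\beta/\alpha$ on every instance. Then $\beta\le10\alpha\,\mathrm{UF}$ on every instance.*

*Proof.* Fix an instance $\mathcal I$ with $m$ funders. If $F=0$, then IR and BB force $\mathbf d\cdot\mathbf x=0$ almost surely, so $\beta\le\alpha V(0)=\alpha\,\mathrm{UF}$.

Otherwise, form a random instance $\mathcal I'$ by giving each funder revenue $F$ and slack $s_i'=\min\{F,4F/(mU_i)\}$. Here the $U_i$ are independent and uniform on $(0,1)$, and $F$ still refers to $\mathcal I$. Lemma 3.1 with $\rho_i=4F/m$ gives $\mathbb E[\mathbf d\cdot\mathbf x]\le4F$. By (2), $v(\mathbf x)\le(1+\mathbf d\cdot\mathbf x/F)V(F)$. So the expected value on $\mathcal I'$ is at most $5V(F)$.

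Fix $k\le m$. If at least $k$ of the $U_i$ are at most $4k/m$, then $s'_{(k)}\ge F/k\ge s_{(k)}$. This is certain when $4k\ge m$, and otherwise it fails with probability at most $e^{-9k/8}$ by the Chernoff bound. Since $\sum_{k\ge1}e^{-9k/8}<1/2$, regularity gives $\beta(\mathcal I')\ge\beta(\mathcal I)$ with probability at least $1/2$. Hence $\beta(\mathcal I)/(2\alpha)\le5V(F)$. ∎

### 3.2 A Lower Bound for All Mechanisms

The next result sharpens the construction of [DGT+26].

**Theorem 3.4.** *For $n\ge4$, there are a linear valuation and a product prior under which every equilibrium as in Lemma 3.1 has expected value at most*
$$\frac{\mathbb E[\mathrm{OPT}^-]}{\ln(n-2)}\le\frac{2\,\mathbb E[\mathrm{MMS}]}{\ln(n-2)}.$$

*Proof.* Take $m=n-2$ funders with revenue $m$ and independent slacks $s_i=\min\{m,1/U_i\}$. Then $\rho_i=1$ and $\mathbb E[s_i]=1+\ln m$. Let agents $n-1$ and $n$ be creators with revenue $0$ and cost $m^2$, and let $v(\mathbf x)=m^2(x_{n-1}+x_n)=\mathbf d\cdot\mathbf x$. By Lemma 3.1, the expected value is at most $m$.

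Either creator can absorb all the slack, so $\mathrm{OPT}^-=S^-\ge S-m$. Its expectation is at least $m\ln m$. For the MMS, split the funders greedily into two groups whose total slacks differ by at most $s_{(1)}$, and give each group one creator. This shows $\mathrm{MMS}\ge S^-/2$. ∎

## 4 Buying at the Leave-One-Out Price

A natural plan is to raise money through competition among the funders and to spend it at a price set by competition among the creators. This plan fails with four agents. Take funders with slacks $1$ and $K$. Take two creators of ample capacity, whose deficits per unit of value are $1$ and $K$. The MMS is $1$. Yet competition raises only $1$ and sets a price of $K$, which yields value $1/K$.

A good mechanism must buy much more from the cheap creator. This leaves her an information rent of order $\ln K$, which has to be collected from the large funder. We therefore need a purchase rule with two budgets $a\ge b$, whose payments are bounded by
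$$\Phi(a,b)=\int_0^1\min\{a,b/u\}\,du=b\Big(1+\ln\frac ab\Big),\qquad\Phi(a,0)=0.$$
The function $\Phi$ is non-decreasing in both arguments and homogeneous of degree one. It satisfies $b\le\Phi(a,b)\le a$.

In Sections 4–6 we assume that $v(\mathbf 1^{-i})>0$ for all $i$. This condition is public, and if it fails then $V^-\equiv0$ and there is nothing to prove. The rule uses a surrogate $w$ of $v$, given in Lemma 4.2.

> **Mechanism 1: Leave-One-Out**$(\tau,a,b)$
>
> **Input:** deficits $\mathbf d$, and parameters with $0<b\le\min\{a,\tau\}$.
>
> 1. Let $\lambda=\min\{(\mathbf d\cdot\mathbf x+\tau)/w(\mathbf x):w(\mathbf x)>0\}$. Let $\mathbf x^*$ be the lexicographically least minimizer.
> 2. Let $\lambda_i$ be the same minimum subject to $x_i=0$, and let $\Lambda=\max_i\lambda_i$.
> 3. Set $Q=\min\{a/\Lambda,\ b/\lambda\}$ and output $\mathbf y=Q\,\mathbf x^*/w(\mathbf x^*)$.

The rule picks the bundle with the lowest price per unit of value. The fixed charge $\tau$ keeps it from picking a bundle that is too small. The *subsidy* of agent $i$ is the payment that makes the rule truthful:
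$$\pi_i=d_iy_i(\mathbf d)+\int_{d_i}^\infty y_i(z,\mathbf d_{-i})\,dz.$$

**Theorem 4.1.** *Mechanism 1 has the following properties.*

1. *Each $y_i$ is at most $b/\tau$ and is non-increasing in $d_i$.*
2. *For all $K,K'\ge0$,*
$$v(\mathbf y)\ge\frac1{1+b/\tau}\min\left\{\frac{b\,V(K)}{(\sqrt K+\sqrt{2\tau})^2},\ \frac{a\,V^-(K')}{(\sqrt{K'}+\sqrt{2\tau})^2}\right\}.$$
3. *There are shares $m_i(\mathbf d,\tau)\ge0$, which do not depend on $a$ or $b$, such that $\sum_im_i(\mathbf d,\tau)\le1$ and $\pi_i\le m_i(\mathbf d,\tau)\,\Phi(a,b)$.*

### 4.1 A Surrogate Valuation

Properties 1 and 2 below are the self-bounding approximation that we credited to [ABL+26]. Property 3 keeps its factor of two out of our leading constant.

**Lemma 4.2.** *There is a continuous non-decreasing function $w$, depending only on $v$, with the following properties.*

1. *$v/2\le w\le v$.*
2. *$\sum_i\big(w(\mathbf x)-w(\mathbf x^{-i})\big)\le w(\mathbf x)$ for all $\mathbf x$.*
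3. *Let $\mu>0$ and $\mathbf d\ge\mathbf 0$. If $\mathbf x$ maximizes $\mu v(\mathbf x)-\mathbf d\cdot\mathbf x$ over the cube, or over one of its faces $\{x_i=0\}$, then $\mathbf d\cdot\mathbf x\le\mu w(\mathbf x)$.*

*Proof.* Fix $\mathbf x$. Let $R_t$ contain each agent independently with probability $t$, and let $\varphi(t)=\mathbb E[v(\mathbf x|_{R_t})]$. Define $w=\max\{w_0,w_1\}$, where
$$w_0(\mathbf x)=\int_0^1\varphi(t)\,dt,\qquad w_1(\mathbf x)=\max\Big\{\sum_iz_i:\ \mathbf z\ge\mathbf 0,\ \sum_{i\in T}z_i\le v(\mathbf x|_T)\text{ for all }T\subseteq N\Big\}.$$
Both functions are continuous, non-decreasing, and at most $v$. Subadditivity gives $\varphi(t)+\varphi(1-t)\ge v(\mathbf x)$, so $w_0\ge v/2$. This proves property 1.

Differentiating the multilinear expression for $\varphi$ gives $\sum_i\mathbb E[v(\mathbf x|_{R_t})-v(\mathbf x|_{R_t\setminus\{i\}})]=t\varphi'(t)$. Hence
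$$\sum_i\big(w_0(\mathbf x)-w_0(\mathbf x^{-i})\big)=\int_0^1t\varphi'(t)\,dt=v(\mathbf x)-w_0(\mathbf x)\le w_0(\mathbf x).$$
If $\mathbf z$ is optimal for $w_1(\mathbf x)$, then $\mathbf z^{-i}$ is feasible for $w_1(\mathbf x^{-i})$. So $w_1(\mathbf x)-w_1(\mathbf x^{-i})\le z_i$, and $w_1$ also has property 2. The maximum inherits it, because $w(\mathbf x)=w_j(\mathbf x)$ implies $w(\mathbf x)-w(\mathbf x^{-i})\le w_j(\mathbf x)-w_j(\mathbf x^{-i})$.

For property 3, comparing $\mathbf x$ with $\mathbf x|_{N\setminus T}$ gives
$$\mathbf d\cdot\mathbf x|_T\le\mu\big(v(\mathbf x)-v(\mathbf x|_{N\setminus T})\big)\le\mu\,v(\mathbf x|_T).$$
Thus $z_i=d_ix_i/\mu$ is feasible for $w_1(\mathbf x)$. ∎

**Lemma 4.3.** *For all $K\ge0$, both $\lambda V(K)$ and $\Lambda V^-(K)$ are at most $(\sqrt K+\sqrt{2\tau})^2$.*

*Proof.* Assume $V(K)>0$. Fix $u>0$, let $\mu=(K+u)/V(K)$, and let $\mathbf x$ maximize $\mu v(\mathbf x)-\mathbf d\cdot\mathbf x$. The maximum is at least $\mu V(K)-K=u$, so $\mu w(\mathbf x)\ge u/2$. With property 3, this yields
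$$\lambda\le\frac{\mathbf d\cdot\mathbf x+\tau}{w(\mathbf x)}\le\mu\Big(1+\frac{2\tau}u\Big)=\frac{(K+u)(1+2\tau/u)}{V(K)}.$$
The infimum of the numerator over $u>0$ is $(\sqrt K+\sqrt{2\tau})^2$. The same argument on the face $\{x_i=0\}$ bounds $\lambda_iV_i(K)$, and $V^-\le V_i$ for every $i$. ∎

### 4.2 Analysis of the Purchase Rule

*Proof of Theorem 4.1.* We have $\mathbf y=\theta\mathbf x^*$, where
$$\theta=\frac Q{w(\mathbf x^*)}\le\frac b{\lambda w(\mathbf x^*)}=\frac b{\mathbf d\cdot\mathbf x^*+\tau}\le\frac b\tau.$$
This bounds $y_i$. By (2) and $w\le v$, it also gives $v(\mathbf y)\ge Q/(1+b/\tau)$. Part 2 now follows from Lemma 4.3.

*Monotonicity.* Fix $\mathbf d_{-i}$ and regard every quantity as a function of agent $i$'s deficit $z$. The function $\lambda(z)$ is a minimum of non-decreasing affine functions, so it is concave and non-decreasing. It has the supergradient $g(z)=x_i^*/w(\mathbf x^*)$ at every $z\ge0$. So $g$ is non-increasing, and $\lambda(z)$ is Lipschitz with derivative $g$ almost everywhere. Since $\Lambda(z)$ is also non-decreasing, $Q(z)$ is non-increasing. Hence so is $y_i=Qg$, which completes part 1.

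*Subsidies.* Let $m_i=1-w((\mathbf x^*)^{-i})/w(\mathbf x^*)$ at the actual deficits. These shares depend only on $\mathbf d$ and $\tau$, and they sum to at most one by Lemma 4.2.

The number $\lambda_i$ does not depend on $z$, and $\lambda(z)\le\lambda_i\le\Lambda(z)$. So $Q(z)\le h(\lambda(z))$ for the non-increasing function $h(t)=\min\{a/\lambda_i,b/t\}$. Writing $\lambda$ and $g$ for the values at $z=d_i$, we get
$$\pi_i\le d_ig\,h(\lambda)+\int_\lambda^{\lambda_i}h(t)\,dt\le\int_{\lambda-d_ig}^{\lambda_i}h(t)\,dt.$$
By the definition of $\lambda_i$, the lower limit satisfies
$$\lambda-d_ig=\frac{\mathbf d\cdot(\mathbf x^*)^{-i}+\tau}{w(\mathbf x^*)}\ge\frac{\lambda_i\,w((\mathbf x^*)^{-i})}{w(\mathbf x^*)}=(1-m_i)\lambda_i.$$
Substituting $t=u\lambda_i$ gives
$$\pi_i\le\int_{1-m_i}^1\min\{a,b/u\}\,du\le m_i\,\Phi(a,b),$$
where the last step holds because the integrand is non-increasing. ∎

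## 5 Approximating the Uniform-Fee Benchmark

We now let the slacks determine the budgets of Mechanism 1.

**Theorem 5.1.** *A deterministic, truthful, IR, and BB mechanism obtains, on every instance, value at least*
$$\frac{\mathrm{UF}^-}{176}\ \ge\ \frac{\mathrm{OPT}^-}{176\lceil H_n\rceil}\ \ge\ \frac{\mathrm{MMS}}{176\lceil H_n\rceil}.$$

**Analysis Roadmap.** The principal does not know who the funders are. A funder must therefore receive whatever she could gain by posing as a creator, in a market whose budget lacks her slack. Each funder refers to a different such market, and all of these claims must be paid at once. Lemma 5.2 does the accounting, and Theorem 5.3 bounds the claims by rounding the budget. Lemma 5.4 then raises the money.

### 5.1 From Fees to Value

A *fee rule* gives each agent a random price $P_i\ge0$ whose distribution depends only on $\mathbf s^{-i}$. Its revenue is $\mathrm{Rev}(\mathbf s)=\sum_i\mathbb E[P_i\mathbf 1\{P_i\le s_i\}]$. We never sample these prices. They serve only to define fractional efforts.

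A *schedule* maps each slack vector either to "off" or to parameters $(\tau,a,b)$ for Mechanism 1.

> **Mechanism 2: Fee-and-Subsidize**
>
> **Input:** reported costs, a fee rule, a number $\varepsilon\in(0,1)$, and a schedule with $b\le\varepsilon\tau$ throughout.
>
> 1. Run Mechanism 1 on $\mathbf d$, with the parameters scheduled at $\mathbf s$, to get $\mathbf y$. If the schedule is off, let $\mathbf y=\mathbf 0$.
> 2. Give each creator the effort $x_i=y_i$.
> 3. Give each funder the effort $x_i=\varepsilon+(1-\varepsilon)\Pr[P_i\le s_i]$.
> 4. Pay according to (1).

Let $\hat\pi_i$ be the subsidy of agent $i$ in Mechanism 1 on $\mathbf d$ under the parameters scheduled at $\mathbf s^{-i}$. Set $\hat\pi_i=0$ if the schedule is off there.

**Lemma 5.2.** *Mechanism 2 is truthful and IR, and $v(\mathbf x)\ge\max\{v(\mathbf y),\frac\varepsilon{1+\varepsilon}V(0)\}$. It is BB provided that, at every profile,*
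$$\sum_i\hat\pi_i\le(1-\varepsilon)\,\mathrm{Rev}(\mathbf s).\tag{5}$$

*Proof.* Fix $\mathbf c_{-i}$. For $c_i\le r_i$, the effort $x_i$ is non-increasing in $c_i$ and at least $\varepsilon$. For $c_i>r_i$, the slack vector is constantly $\mathbf s^{-i}$. On this range, Theorem 4.1 shows that $x_i$ is non-increasing, integrable, and at most $\varepsilon$. So the mechanism is truthful and IR.

The value bound follows from $\mathbf x\ge\mathbf y$, from $\mathbf x\ge\varepsilon\mathbf 1|_C$, and from (2), since $V(0)=v(\mathbf 1|_C)$.

For a creator, (1) gives $p_i-r_ix_i=\hat\pi_i$. For a funder, write $f(t)=\Pr[P_i\le t]$. Then (1) gives
$$p_i-r_ix_i=\hat\pi_i-(1-\varepsilon)\Big(s_if(s_i)-\int_0^{s_i}f(t)\,dt\Big)=\hat\pi_i-(1-\varepsilon)\,\mathbb E[P_i\mathbf 1\{P_i\le s_i\}].$$
Creators contribute nothing to $\mathrm{Rev}$, so summing over all agents proves the last claim. ∎

**Theorem 5.3.** *Let $A\ge B$ be non-decreasing functions of $\mathbf s$, where every value of $B$ is zero or an integer power of two. Suppose that a fee rule satisfies $\mathrm{Rev}\ge\Phi(A,B)/\gamma$ everywhere. Then a deterministic, truthful, IR, and BB mechanism obtains value at least*
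$$\frac{\min\{V(2B),V^-(2A)\}}{32\gamma+16}.$$

*Proof.* Run Mechanism 2 with $\varepsilon=1/(4\gamma+1)$. The schedule is off when $B=0$, and is $(\tau,a,b)=(B,\varepsilon A,\varepsilon B)$ otherwise. Note that $\varepsilon/(1+\varepsilon)=1/(4\gamma+2)$.

If $B=0$, then the schedule is off at every $\mathbf s^{-i}$ as well. So (5) holds, and the value is at least $V(0)/(4\gamma+2)$.

Suppose that $B>0$. The value bound is part 2 of Theorem 4.1 with $K=2B$ and $K'=2A$. To verify (5), put agent $i$ in group $j\ge0$ if $B(\mathbf s^{-i})=2^{-j}B$. An agent in no group has $\hat\pi_i=0$. An agent in group $j$ has
$$\hat\pi_i\le m_i(\mathbf d,2^{-j}B)\cdot\varepsilon\,\Phi(A,2^{-j}B).$$
The shares within a group refer to the same $\mathbf d$ and the same $\tau$, so they sum to at most one. Therefore
$$\sum_i\hat\pi_i\le\varepsilon\sum_{j\ge0}\Phi(A,2^{-j}B)=\varepsilon\big(2\Phi(A,B)+2B\ln2\big)\le4\varepsilon\gamma\,\mathrm{Rev}=(1-\varepsilon)\,\mathrm{Rev}.\qquad∎$$

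### 5.2 Raising the Money

Let $\lfloor z\rfloor_2$ be the largest integer power of two that is at most $z$, with $\lfloor0\rfloor_2=0$.

**Lemma 5.4.** *For $A=\lfloor F\rfloor_2$ and $B=\lfloor F^-\rfloor_2$, there is a fee rule with $\mathrm{Rev}\ge\Phi(A,B)/5$.*

*Proof.* For a target $R\ge0$, let $P_i(R)=R/k$, where $k\ge1$ is the largest integer such that at least $k-1$ agents other than $i$ have slack at least $R/k$. Let $B_i=\lfloor F(\mathbf s^{-i})\rfloor_2$. The price of agent $i$ is $P_i(2^jB_i)$ with probability $2^{-j-1}$, for $j=0,1,\dots$.

We may assume $B>0$. Then agent $i$ uses each power of two $R\ge B_i$ as her target with probability $B_i/(2R)$.

For $0<R\le F$, let $k_R\ge1$ be the largest $k$ such that at least $k$ agents have slack at least $R/k$. By maximality, each agent with slack at least $R/k_R$ has $P_i(R)=R/k_R$. So the fees paid under the target $R$ total at least $R$. We use this in two ways.

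First, $B\le B_i\le A$ for all $i$. So every agent uses the target $A$ with probability at least $B/(2A)$, and $\mathrm{Rev}\ge B/2$.

Second, let $R$ be a power of two in $[4B,A]$, so that $R>2F^-$. If $k_R\ge2$, we would have $F^-\ge(k_R-1)R/k_R\ge R/2$. Hence $k_R=1$, and the agent of largest slack pays $R$ alone. She has $B_i=B$, so each such target contributes $B/2$.

With $J=\log_2(A/B)$, we conclude that
$$\mathrm{Rev}\ge\frac B2\max\{1,J-1\}\ge\frac B5(1+J\ln2)=\frac{\Phi(A,B)}5.\qquad∎$$

*Proof of Theorem 5.1.* Apply Theorem 5.3 to the fee rule of Lemma 5.4, with $\gamma=5$. Since $2B\ge F^-$ and $2A\ge F$, the claim follows from (3) and (4). ∎

**Using a Prior.** Deng et al. ask how much a prior helps. Theorem 3.4 shows that it cannot always remove the logarithm. It does remove it whenever the mean of each slack is comparable to its median.

**Corollary 5.5.** *Let the costs be independent. Suppose that the principal knows numbers $q_i\ge0$ with $\Pr[s_i\ge q_i\mid i\in C]\ge1/2$ and $\mathbb E[s_i\mid i\in C]\le\kappa q_i$. Then a deterministic, truthful, IR, and BB mechanism has expected value at least $\mathbb E[\mathrm{OPT}^-]/(96(1+2\kappa))$.*

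*Proof.* Use the prices $P_i=q_i$ and let $A=B=\lfloor\mathrm{Rev}\rfloor_2$. Theorem 5.3 with $\gamma=1$ gives value at least $V^-(\mathrm{Rev})/48$.

Condition on $\mathbf d$. This fixes $C$ and the function $V^-$, and it leaves the slacks independent. Let $K=\frac12\sum_{i\in C}q_i$. Comparison with fair coins gives $\Pr[\mathrm{Rev}\ge K]\ge1/2$, so the expected value is at least $V^-(K)/96$. On the other hand $\mathbb E[S]\le2\kappa K$, so (2) and (3) give $\mathbb E[\mathrm{OPT}^-]\le(1+2\kappa)V^-(K)$. ∎

## 6 The Optimal Approximation Ratio

We now match Theorem 3.4, including its leading constant.

**Theorem 6.1.** *A universally truthful mechanism, which is IR and BB in every realization, has expected value at least $\mathrm{OPT}^-/((1+o(1))\ln n)$. The $o(1)$ term depends only on $n$. If $v$ is also concave, the mechanism can be made deterministic.*

In Theorem 5.3, each group of agents could claim a full budget. Here we shift the rounding grid at random and switch the subsidies off just above each grid point. Apart from agents with a large share of the slack, everyone then falls in a single group. When such large agents exist, they pay enough to cover their own claims.

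*Proof.* Let $\delta=(\ln n)^{-1/4}$ and $\alpha=\ln(n/\delta)/(1-\delta)^3=(1+o(1))\ln n$. Theorem 5.1 covers bounded $n$, so we may assume that $\delta<1/2$ and $\alpha\ge160/\delta^3$.

**The mechanism.** Draw $\xi$ uniformly from $[0,1)$. This is the only randomness. If $S^->0$, let $\tau$ be the largest point of the grid $\{2^{k+\xi}:k\in\mathbb Z\}$ that is at most $\delta^2S^-$. The schedule is off if $S^-=0$ or $\delta^2S^-<(1+\delta)\tau$. Otherwise it is $(\tau,S/\alpha,S^-/\alpha)$. Since $b/\tau\le2/(\alpha\delta^2)\le\delta$, we can run Mechanism 2 with $\varepsilon=\delta$.

For the fee rule, write $S_i=S(\mathbf s^{-i})$. Let $P_i=0$ if $S_i=0$. Otherwise $P_i$ is a mixture of two distributions:

- With weight $1-\delta$, it has density $1/(t\ln(n/\delta))$ on $[\delta S_i/n,\,S_i]$.
- With weight $\delta$, it has density $\delta S_i/(8t^2)$ on $[\delta S_i/8,\,\infty)$.

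For each $\xi$, the mechanism is truthful and IR by Lemma 5.2. If $S^-=0$, then every $\hat\pi_i$ vanishes and the value is at least $\frac\delta{1+\delta}V(0)\ge\mathrm{OPT}^-/\alpha$. From now on, assume $S^->0$.

**Value.** The schedule is off with probability $\log_2(1+\delta)\le2\delta$. When it is on, apply part 2 of Theorem 4.1 with $K=S^-$ and $K'=S$, and use $\tau\le\delta^2S^-$ and (3). This gives
$$\mathbb E[v(\mathbf x)]\ge\frac{1-2\delta}{(1+\delta)(1+\sqrt2\,\delta)^2}\cdot\frac{\mathrm{OPT}^-}\alpha.$$

**Budget balance.** Fix $\xi$. Call agent $i$ *large* if $S^-(\mathbf s^{-i})<S^-/(1+\delta)$, and *small* otherwise.

All small agents $i$ for whom the schedule is on at $\mathbf s^{-i}$ have the same $\tau(\mathbf s^{-i})$. Indeed, if two of them had $\tau(\mathbf s^{-i})<\tau(\mathbf s^{-j})$, then
$$\delta^2S^-(\mathbf s^{-i})<\tau(\mathbf s^{-j})\le\frac{\delta^2S^-(\mathbf s^{-j})}{1+\delta}\le\frac{\delta^2S^-}{1+\delta},$$
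and $i$ would be large. So the shares of the small agents sum to at most one. If there are $\ell$ large agents, part 3 of Theorem 4.1 gives
$$\sum_i\hat\pi_i\le(1+\ell)\,\Phi(S,S^-)/\alpha.\tag{6}$$

The drop $S^--S^-(\mathbf s^{-i})$ equals $s_{(2)}$ for one agent of largest slack and equals $s_i$ for every other agent. So each drop is at most $s_{(1)}$, and the drops sum to at most $2S^-$. A large agent has a drop greater than $\delta S^-/2$.

*Case 1: $s_{(1)}\le\delta S^-/2$.* Then $\ell=0$, and $s_i\le S_i$ for all $i$. The first part of the fee rule gives
$$\mathrm{Rev}\ge(1-\delta)\sum_i\frac{s_i-\delta S/n}{\ln(n/\delta)}=\frac{(1-\delta)^2S}{\ln(n/\delta)}.$$
Thus $(1-\delta)\mathrm{Rev}\ge S/\alpha\ge\Phi(S,S^-)/\alpha$, and (6) implies (5).

*Case 2: $u:=s_{(1)}/S^->\delta/2$.* Then $8u/\delta\ge\max\{4,1+u\}$, and $1+u=S/S^-$. The second part of the fee rule, applied to an agent of largest slack, gives
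$$\mathrm{Rev}\ge\frac{\delta^2S^-}8\ln\frac{8u}\delta\ge\frac{\delta^2}{16}\,\Phi(S,S^-).$$
Since $\ell\le4/\delta$, we have $(1+\ell)/\alpha\le5/(\delta\alpha)\le\delta^2/32\le(1-\delta)\delta^2/16$. Again (6) implies (5).

**Concave valuations.** Output the averages of $\mathbf x$ and $\mathbf p$ over $\xi$. Truthfulness, IR, and BB are linear conditions, so they are preserved. By Jensen's inequality, the value does not decrease. ∎

## 7 Approximating the MMS with Indivisible Effort

In this section efforts lie in $\{0,1\}$, both for the mechanism and in the definition of the MMS. So $v$ is a monotone subadditive set function with $v(\emptyset)=0$.

**Theorem 7.1.** *With indivisible effort, a universally truthful, IR, and BB mechanism approximates the MMS within $O(\log n)$. It runs in polynomial time with demand queries. Every truthful, IR, and BB mechanism has ratio $\Omega(\log n)$, and for large $n$ every deterministic one has unbounded ratio.*

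We use the following result.

**Theorem 7.2** ([ABL+26, Theorem 5.1]). *There are a constant $\kappa_0$ and a universally truthful, IR procurement mechanism with the following properties. Given a budget $K$ and a normalized monotone subadditive valuation, it always pays at most $K$. Its expected value is at least $1/\kappa_0$ times that of the best set of cost at most $K$. It runs in polynomial time with demand queries.*

We may assume that this mechanism pays threshold prices, since they are the smallest truthful and IR payments. The remaining task is to raise the full budget that the MMS uses.

**Lemma 7.3.** *Let $L=\lceil\log_{4/3}(18n)\rceil+1$. For any set of at most $n$ agents there are $L+1$ deterministic fee rules such that, for every slack vector, at least one of them raises $\min\{2S/3,\,2S^-\}$ or more.*

*Proof.* Write $S_i=S(\mathbf s^{-i})$. Rule $L$ sets $P_i=2S_i$.

For the other rules, define the *level* $\ell_j=\lfloor\log_{4/3}s_j\rfloor$, with $\ell_j=0$ if $s_j=0$. Rule $g\in\{0,\dots,L-1\}$ sets $P_i=0$ if $S_i=0$. Otherwise let $h_i=\lfloor\log_{4/3}(2S_i)\rfloor$. The rule sets $P_i=(4/3)^\ell$, where $\ell$ is the unique integer in $(h_i-L,h_i]$ with
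$$\ell+\sum_{j\ne i}\ell_j\equiv g\pmod L.$$
No price $P_i$ depends on $s_i$.

If $s_{(1)}\ge2S^-$, then rule $L$ raises at least $2S^-$. Otherwise $s_i<2S_i$ for all $i$, and we take $g\equiv\sum_j\ell_j\pmod L$. Every agent with $s_i\ge S/(9n)$ has $\ell_i\in(h_i-L,h_i]$. Her price is therefore $(4/3)^{\ell_i}$, which lies in $[3s_i/4,s_i]$. These agents hold at least $8/9$ of the slack, so they pay at least $2S/3$. ∎

> **Mechanism 3: All-at-Once**
>
> With probability $1/2$, offer each agent the wage $r_i$ and stop. Otherwise:
>
> 1. Put each agent in a set $D$ independently with probability $1/8$.
> 2. Choose one of the rules of Lemma 7.3 for $N\setminus D$ uniformly at random. Offer each $i\notin D$ the wage $r_i-P_i$. Let $R$ be the sum of $P_i$ over the agents who accept.
> 3. Run the mechanism of Theorem 7.2 on $D$, with costs $d_i$ and budget $R$. Pay each winner $r_i$ plus her threshold price.
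>
> An offer is accepted if the wage is at least the reported cost.

*Proof of Theorem 7.1.* Fix the random choices. An agent who is offered a wage cannot affect it. An agent in $D$ cannot affect $R$, so she faces a threshold wage that does not depend on her report. The mechanism is therefore universally truthful and IR. It is BB because the threshold prices sum to at most $R$.

**Value.** Let $K=\min\{S/2,S^-\}$. In a partition attaining the MMS, the part with less slack has slack at most $K$. So there is a set $T$ with $v(T)\ge\mathrm{MMS}$ and total deficit at most $K$. Let $T'=T\setminus C$, so that $v(C)+v(T')\ge\mathrm{MMS}$. The first branch obtains $v(C)$. If $K=0$, then $T'$ is empty and we are done.

Otherwise let $\hat s_i=\min\{s_i,S^-\}$. These numbers sum to $2K$, and each is at most $K$. By Markov's inequality, the event $E$ that $\sum_{i\in D}\hat s_i\le K/2$ has probability at least $1/2$. On $E$, the agents outside $D$ have slack at least $3K/2$ in total, and at least $K/2$ after any one of them is deleted. For each such $D$, Lemma 7.3 gives $R\ge K$ with probability at least $1/(L+1)$.

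Creators have no slack, so $T'\cap D$ is independent of $E$. Subadditivity, applied to a uniformly random $8$-coloring, gives $\mathbb E[v(T'\cap D)]\ge v(T')/8$. The expected value is thus at least
$$\frac{v(C)}2+\frac{v(T')}{32\kappa_0(L+1)}\ge\frac{\mathrm{MMS}}{32\kappa_0(L+1)}.$$

**Lower bounds.** Take the $m=n-2$ funders from the proof of Theorem 3.4. Add two creators with revenue $0$ and cost $(m\ln m)/4$, and let $v$ count the hired creators. By Lemma 3.1, the expected value is at most $4/\ln m$.

The total slack has mean $m(1+\ln m)$ and variance at most $2m^2$. By Chebyshev's inequality, $S^-\ge(m\ln m)/2$ with probability $1-o(1)$. In that case the greedy split gives $\mathrm{MMS}=1$. So the ratio is $\Omega(\log n)$, as in [DGT+26]. A deterministic mechanism has integer value, so for large $n$ it obtains value $0$ on some instance with $\mathrm{MMS}=1$. ∎

## 8 Conclusion

A self-funded marketplace can be run in dominant strategies. Up to a constant factor and one agent, the best regular guarantee is the value that a single common fee can finance. Against the first best without one agent, the worst-case cost of private information is a factor of $(1+o(1))\ln n$. Against the MMS it is $\Theta(\log n)$, whether or not effort is divisible.

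Three questions remain. First, Mechanism 1 optimizes the surrogate exactly. For linear valuations this amounts to sorting, but we do not give an efficient implementation for general subadditive ones. Second, the leading constant for the MMS with divisible effort lies between $1/2$ and $1$, and we have not determined it. Third, the rules of Lemma 7.3 let one agent change another's price, so it would be useful to know what group-strategyproof mechanisms can achieve with indivisible effort.
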